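# The Cheeger constant of a planar graph requires quadratic time under SETH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding a cut that minimizes the number of cut edges per vertex on the smaller side. The optimum is the Cheeger constant of the graph, and in planar graphs it can be computed in $\tilde O(n^{5/2})$ time. We prove that $n^{2-o(1)}$ time is necessary under the Strong Exponential Time Hypothesis (SETH), already in simple planar graphs with no vertex weights and no edge costs. We obtain the same bound for planar Sparsest Cut with unit vertex weights and polynomial edge costs.

The previous lower bound for these problems, due to Abboud, Cohen-Addad, and Klein, needed large edge costs. It also assumed the Min-Plus Convolution Hypothesis, which has recently been refuted.

## 1 Introduction

Finding a sparsest cut is NP-hard in general graphs. In planar graphs an optimal cut is a cycle of the dual, and Park and Phillips [PP93] used this fact to solve the problem in $\tilde O(n^3)$ time for unit vertex weights. Abboud, Cohen-Addad, and Klein [ACK20] improved the running time to $\tilde O(n^{5/2})$.

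They also asked whether near-linear time is possible, and whether SETH or another popular hypothesis rules it out. They answered with a quadratic lower bound under the Min-Plus Convolution Hypothesis. That hypothesis is false: Min-Plus Convolution reduces to All-Pairs Shortest Paths [BCD+14], for which Alman and Vassilevska Williams [AV26] recently gave a truly subcubic algorithm. The question is therefore open again.

<p align="center"><i>Can the sparsest cut of a planar graph be found exactly in near-linear time?</i></p>

For unweighted graphs it had not been answered even conditionally, as far as we know. Each edge in the construction of [ACK20] has cost $\Omega(n^2)$, so replacing it by unit edges destroys the bound. We show that the answer is negative under SETH, including for the Cheeger constant of an unweighted graph.

### 1.1 Our results

Let $G=(V,E)$ be an undirected graph with $n$ vertices. For $\emptyset\ne Y\subsetneq V$, let $\mathrm{cost}(Y)$ be the number of edges leaving $Y$, or their total cost if edges have costs. The *Minimum Quotient Cut* and *Sparsest Cut* problems ask to minimize, respectively,
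$$\frac{\mathrm{cost}(Y)}{\min(|Y|,\,n-|Y|)}\qquad\text{and}\qquad\frac{\mathrm{cost}(Y)}{|Y|\,(n-|Y|)}.$$
In an unweighted graph the first minimum is the *Cheeger constant*, also called the edge expansion.

**Theorem 1.** *Unless SETH fails, for every $\varepsilon>0$ there is no $O(n^{2-\varepsilon})$ time algorithm computing the Cheeger constant of a simple unweighted planar graph.*

The same instances give this bound for Minimum Bisection. With edge costs, our construction also handles the second objective.

**Theorem 2.** *Unless SETH fails, for every $\varepsilon>0$ there is no $O(n^{2-\varepsilon})$ time algorithm for Sparsest Cut in planar graphs with unit vertex weights and positive integer edge costs in $O(n^3)$.*

| | Problem | Edge costs | Hypothesis |
|---|---|---|---|
| [ACK20] | Quotient Cut, Sparsest Cut, Bisection | polynomial | Min-Plus Convolution (refuted) |
| Theorem 1 | Quotient Cut, Bisection | none | SETH |
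| Theorem 2 | Sparsest Cut | polynomial | SETH |

*Table 1: Conditional $n^{2-o(1)}$ lower bounds in planar graphs with unit vertex weights.*

Our theorems exclude truly subquadratic algorithms. They do not determine the exact exponent, which now lies between $2$ and $5/2$ under SETH.

Let us explain where the exponent $2$ comes from. The dual of our graph is a cylinder with about $\sqrt n$ parallel *lanes*. A cycle around the cylinder has three sources of memory:

- its current lane, with $\sqrt n$ values;
- the lane to which it must return, with $\sqrt n$ values;
- the number of vertices it has cut off so far, with $n$ values.

The last two cannot be inspected along the way. Section 2 shows that they can nevertheless store parts of a truth assignment.

Two obstacles remain, and Section 3 deals with both. First, lanes must cross, and a cycle can cheat by turning at a crossing. We arrange that cheating unbalances the cut. Second, without edge costs balance is a weak constraint, since one saved edge pays for an imbalance of about $\sqrt n$ vertices. We therefore move lanes in bundles of geometrically growing widths and reserve one digit of the imbalance for each scale. The highest scale at which a cycle cheats then loses more than all scales together save.

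### 1.2 Hardness assumption

SETH [IP01] asserts that for every $\delta>0$ there is a $k$ such that satisfiability of $k$-CNF formulas with $N$ variables cannot be decided in $O(2^{(1-\delta)N})$ time. It is unaffected by the results of [AV26].

We work in the word RAM model with $O(\log n)$-bit words. Our reductions are deterministic. By standard error reduction, they also exclude bounded-error algorithms under the randomized version of SETH.

### 1.3 Related work

Approximation algorithms for planar quotient cuts go back to Rao [Rao87, Rao92], and a constant factor is achievable in near-linear time [ACK20]. Patel [Pat13] computes the Cheeger constant of genus-$g$ graphs in $n^{O(g^2)}$ time.

SETH-based lower bounds in planar graphs are known for the closest pair among given vertex sets [ACK20], the Fréchet distance of two given paths [HHRW25], and the diameter under updates [AMW23]. In these problems the input contains sets, paths, or updates in addition to the graph. In Theorem 1 it is the graph alone.

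**Techniques.** From [ACK20] we take the use of balance to express an exact sum, with two heavy terminals and with pendant vertices in place of weights. Forcing many guesses to agree through their sum is Behrend's convexity argument [Beh46], which Abboud, Bringmann, Hermelin, and Shabtay [ABHS22] applied to SETH reductions. We apply it to arithmetic progressions, as Ruzsa and Szemerédi [RS78] did. The progressions are held in registers that must be restored, as in catalytic computation [BCK+14].

Grids with position-dependent lengths are a standard tool for planar lower bounds [Mar12, AD16]. Kociumaka and Polak [KP23] make two indices on a path coincide by combining opposite linear offsets in the lengths with a global bound on the number of edges. Our crossing gadget uses such offsets, with the enclosed weight as the global counter.

## 2 Hardness of cyclic programs

**Preliminaries.** We write $[b]=\{0,\dots,b-1\}$. A *cyclic program* has $r$ cells, each holding a value from $[b]$, and a sequence of instructions. Instruction $s$ consists of a cell $i_s\in[r]$, a set $Z_s\subseteq[b]^r$, and a weight function $w_s:[b]\to\mathbb Z$ with $|w_s|<b^{2r}$. Every cell occurs in at least one instruction.

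Executing instruction $s$ writes an arbitrary value $v_s\in[b]$ to cell $i_s$. A *run* starts in an arbitrary configuration, executes the instructions in order, and ends in the configuration in which it started. It is *accepting* if the configuration after each instruction $s$ belongs to $Z_s$ and $\sum_s w_s(v_s)=0$.

**Lemma 3.** *Fix integers $q\ge k\ge3$, and let $r=q+k+2$. A $k$-CNF formula with $N$ variables can be transformed, in $b^r\,\mathrm{poly}(N)$ time, into a cyclic program with $r$ cells and $b=\Theta(2^{N/(4q)})$ that has an accepting run if and only if the formula is satisfiable. The number of instructions depends only on $k$ and $q$.*

**Reduction.** Add dummy variables and split the variables into $4q$ groups of size $\lceil N/(4q)\rceil$. Let $P=2^{\lceil N/(4q)\rceil}$. An assignment is then a tuple $(x,y,u)\in[P]^q\times[P]^q\times[P]^{2q}$.

Let $J_0,\dots,J_K$ be all the $k$-element sets of groups. Assign each clause to some $J_\ell$ that covers its variables. Set $b=(K+1)P$, and let $\sigma_\ell=1$ for $\ell<K$ and $\sigma_K=-K$.

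The cells are $q$ *registers*, two *scratch* cells, and $k$ *buffers*. Each check below is implemented by the set $Z_s$ of the most recent instruction. For $\ell=0,\dots,K$, round $\ell$ guesses an assignment $(x^\ell,y^\ell,u^\ell)$ one group at a time.

1. For each $i\in[q]$, write $x_i^\ell,y_i^\ell\in[P]$ to the scratch cells. Check that register $i$ holds $x_i^\ell+\ell y_i^\ell$. Overwrite the register, and check that it now holds $x_i^\ell+(\ell+\sigma_\ell)y_i^\ell$.
2. For each $i\in[2q]$, write $u_i^\ell\in[P]$ to a scratch cell.

Right after a group of $J_\ell$ is guessed, copy its value to a buffer not yet used in this round. Copying is a write followed by an equality check. At the end of the round, check that the buffers satisfy the clauses assigned to $J_\ell$.

For $v\in[P]$, guessing $y_i^\ell=v$ has weight $\sigma_\ell b^{2q}v^2$, and guessing $u_i^\ell=v$ has weight $\sigma_\ell(b^iv+b^{2q}v^2)$. All other weights are $0$. The absolute values are at most $2KP^2b^{2q}<b^{2r}$.

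For the "if" direction, guess the same satisfying assignment in every round, and start with $x$ in the registers. The registers stay in $[b]$ and return to $x$. The other cells are initialized with their final values. The total weight is $0$ because $\sum_\ell\sigma_\ell=0$.

For the "only if" direction, fix an accepting run, and let $p^\ell=(y^\ell,u^\ell)$. Round $\ell$ adds $\sigma_\ell y^\ell$ to the registers, so $\sum_\ell\sigma_\ell y^\ell=0$. The total weight is
$$\sum_{i\in[2q]}b^i\sum_\ell\sigma_\ell u_i^\ell\;+\;b^{2q}\sum_\ell\sigma_\ell\|p^\ell\|^2=0 .$$
Since $|\sum_\ell\sigma_\ell u_i^\ell|<b$, the coefficient of each power of $b$ vanishes. Hence $\sum_{\ell<K}p^\ell=Kp^K$ and $\sum_{\ell<K}\|p^\ell\|^2=K\|p^K\|^2$, which gives
$$\sum_{\ell<K}\|p^\ell-p^K\|^2=K\|p^K\|^2-2K\|p^K\|^2+K\|p^K\|^2=0 .$$
Thus all rounds guess the same $y$ and $u$. Between rounds $\ell$ and $\ell+1$ the registers hold $x^\ell+(\ell+1)y=x^{\ell+1}+(\ell+1)y$, so all rounds also guess the same $x$. This assignment satisfies every clause, which proves Lemma 3. ∎

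## 3 Hardness of the Cheeger constant

**Preliminaries.** Fix a cyclic program with $r=m^2$ cells, where $m\ge2$. We treat $m$ and the number of instructions as constants. Asymptotic notation refers to $b\to\infty$, and we assume that $b$ is sufficiently large. Let
$$Q=b^{m+5},\quad \lambda=Q^8,\quad \Lambda=Q^{m+9},\quad W=\Lambda^2,\quad R_j=Q^{j+1},\quad M_j=Q\Lambda R_j=Q^{m+11+j}.$$

Call an integer *tame* if it equals $\sum_{j=0}^{2m+11}\alpha_jQ^j$ for some integers $\alpha_j$ with $|\alpha_j|=O(Q/b^2)$. For each $j\in[m]$, a tame integer is within $O(M_j/b^2)$ of a multiple of $M_j$.

A *lane* is a number $z\in[b^r]$. We identify it with the configuration given by its base-$b$ digits $z[0],\dots,z[r-1]$, least significant first. There are two kinds of *steps*:

- A *reset* changes $z[0]$ arbitrarily.
- A *swap at $i$*, for $i\le r-2$, exchanges $z[i]$ and $z[i+1]$. Its *level* is $\lfloor i/m\rfloor$.

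Given $T$ steps, a *tour* is a sequence of lanes $(z_t)_{t\in[T]}$ such that step $t$ can take $z_t$ to $z_{t+1}$, with indices modulo $T$.

We first rewrite the program in terms of steps. The new weights must increase with the lane, because their differences will become numbers of vertices.

**Lemma 4.** *In $O(b^r)$ time one can compute $T$ steps with $2\le T=O(1)$, sets $L_t\subseteq[b^r]$, functions $H_t:[b^r]\to\mathbb Z$, and a set $\mathcal A$ of $O(b)$ integers, such that:*

1. *The program has an accepting run if and only if some tour has $z_t\in L_t$ for all $t$ and $\sum_tH_t(z_t)\in\mathcal A$.*
2. *All values $H_t(z)$ and all elements of $\mathcal A$ are tame and have absolute value $O(bM_m)$.*
3. *If $z+1<b^r$ is divisible by $b^i$, where $i\ge0$, then $H_t(z+1)-H_t(z)\ge \frac12b^3M_{\lfloor i/m\rfloor}$.*

*Proof.* Replace instruction $s$ by the following steps: swap digit $i_s$ down to position $0$, reset it, swap it up to position $r-1$, and swap it back to position $i_s$. Let $L_t=Z_s$ if $z_t$ is the lane right after these steps, and $L_t=[b^r]$ otherwise.

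Tours now correspond to runs. Every cell is written at some point, so each digit $z_t[i]$ equals $v_s$ for an instruction $s=s(t,i)$ that does not depend on the tour. Let $t(s)$ be the time when $v_s$ has just been brought to position $r-1$.

Define
$$\beta(z)=b^3\sum_{i\in[r]}z[i]\,b^{i\bmod m}M_{\lfloor i/m\rfloor},\qquad \theta_s=b^3\sum_{(t,i):\,s(t,i)=s}b^{i\bmod m}M_{\lfloor i/m\rfloor}.$$
Every tour satisfies $\sum_t\beta(z_t)=\sum_s\theta_sv_s$.

Let $B=b^m$. Write $w_s(v)=\sum_{j<2m}d_jB^j$ with $|d_j|<B$, and let $\hat w_s(v)=\sum_{j<2m}d_jQ^j$. Set
$$H_t(z)=\beta(z)+M_m\,z[r-1]+\sum_{s:\,t(s)=t}\big(\hat w_s(z[r-1])-\theta_s\,z[r-1]\big).$$
Along a tour the terms with $\beta$ and $\theta_s$ cancel, so
$$\sum_tH_t(z_t)=\eta M_m+\sum_{j<2m}\alpha_jQ^j,\qquad 0\le\eta\le Tb,\quad|\alpha_j|\le TB,$$
where $\sum_j\alpha_jB^j$ is the weight of the run. A representation of this form is unique because $2TB<Q$.

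Let $\mathcal A$ consist of all numbers of this form with $\sum_j\alpha_jB^j=0$. This equation determines $\alpha_j$ modulo $B$ from $\alpha_0,\dots,\alpha_{j-1}$. Thus there are at most $2T+1$ choices for each $\alpha_j$, and $|\mathcal A|=O(b)$. This proves (1). All coefficients of powers of $Q$ above are $O(b^{m+3})$, and the coefficient of $M_m$ is $O(b)$, which gives (2).

For (3), passing from $z$ to $z+1$ increments a base-$B$ digit with some index $j\ge\lfloor i/m\rfloor$ and zeroes the lower ones. So $\beta$ grows by $b^3\big(M_j-(B-1)\sum_{j'<j}M_{j'}\big)\ge\frac12b^3M_j$. The rest of $H_t$ depends only on $z[r-1]$. It increases with $z[r-1]$, because the final sum in the definition of $H_t$ is $O(M_m/b^2)$. ∎

**Crossing gadget.** We will build a plane graph with *lengths* on edges and *masses* placed inside faces, and take its dual at the end. Each length has a designated *base* part.

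Consider a swap at $i$ of level $j$. Let $D=b^i$ and $S=(2b^2+1)D$. From $b^{jm}\le D<b^{(j+1)m}$, $j<m$, and $i\le r-2$, we get
$$4S\le R_j,\qquad \lambda D\ge Q^{j+3},\qquad 4S\le S^2/D\le Q^m. \tag{1}$$

Let $\pi$ be the permutation of $[b^2]$ that exchanges the two base-$b$ digits. For $a\in[b^2]$ and $o\in[D]$, put $y=(2a+1)D+o$ and $x=(2\pi(a)+1)D+o$. The *hook* $(a,o)$ is the grid path that goes right from the *entry* $(0,y)$ to the *corner* $(x,y)$, and then down to the *exit* $(x,0)$. The $D$ hooks with the same $a$ form a *bundle*.

A *box* is the square $[0,S]^2$ with the union of all hooks drawn in it, as a subgraph of the integer grid. Hooks of one bundle are nested and disjoint. Hooks of different bundles may cross, and then they share a vertex.

*Lengths.* Every unit edge has base length $\lambda$. The hook with corner $(x,y)$ also carries a *toll* $R_j-x-y\in[R_j/2,R_j]$. We spread the toll over its last $D$ horizontal edges, adding an integer at most $\lambda$ to each, which (1) permits.

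The vertices $(x',y)$ with $x-D<x'\le x$ have degree $2$, since every other hook with a column in this range belongs to the same bundle and lies lower. Hence a simple entry-to-exit path pays exactly the tolls of the corners it visits.

An entry or exit with nonzero coordinate $y$ has a *fee* $\lambda(S-y)+y$, with base part $\lambda(S-y)$. The length of a hook plus its two fees is exactly $2\lambda S+R_j$. The *excess* of an entry-to-exit path is its length plus its two fees, minus $2\lambda S+R_j$.

*Masses.* Place mass $Q^9$ in every unit cell of the square. Let $(x_a,y_a)$ be the corner of hook $(a,0)$. Given an integer $0<\tau\le M_j$, place two *heavy points* for each bundle $a$:
$$M_j+\tau\ \text{ at }\ (x_a-\tfrac12,\ y_a-\tfrac12),\qquad M_j-\tau\ \text{ at }\ (x_a+D-\tfrac12,\ y_a+D-\tfrac12).$$
Bundles are more than $D$ apart in both coordinates, so each heavy point lies in an open $D\times D$ square that no edge meets. By (1), the cells have total mass $Q^9S^2\le\Lambda D\le\Lambda R_j$. The whole box has mass at most $3b^2M_j$.

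A simple entry-to-exit path splits the square into two parts. We say that the part containing the origin is *below* the path.

**Lemma 5.** *Consider a simple entry-to-exit path that visits $\nu$ corners and has excess $\xi$. Then $\xi\ge(\nu/2-1)R_j$. The mass below the path, minus the mass below the hook with the same entry, equals*
$$(\kappa-1)\tau+gM_j+e$$
*for integers with $|\kappa|\le\min(\nu,b^2)$, $|g|\le2b^2$, and $|e|\le\Lambda R_j$. Moreover, if $\kappa=1$, then $\xi\ge0$ and $|e|\le\Lambda\xi$, and $\xi=0$ holds only for a hook.*

*Proof.* Let the path go from $(0,y)$ to $(x,0)$. It has at least $x+y$ edges, so its base length, with the base parts of its fees, is at least $2\lambda S$. Each toll is at least $R_j/2$. This gives the bound on $\xi$.

For a bundle $a$, let $\kappa_a$ be the indicator that its first heavy point is below the path, minus the same indicator for its second heavy point. The segment between these points meets the graph exactly at the corners of the bundle, and the path crosses it at each such corner it visits. So $\kappa_a\ne0$ if and only if the path visits an odd number of these corners.

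Let $\kappa=\sum_a\kappa_a$. Then $|\kappa|\le\min(\nu,b^2)$ and $\kappa\equiv\nu\pmod2$, and every hook has $\kappa=1$. The heavy points below the path weigh $\kappa\tau$ plus $M_j$ times their number. This gives the claimed formula, where $e$ is the contribution of the cells and $|e|\le\Lambda D$.

Now suppose that $\kappa=1$, so $\nu$ is odd. If $\xi\ge D$, all the remaining claims hold. This covers $\nu\ge3$, so assume $\nu=1$ and $\xi<D$.

Let $(x^*,y^*)$ be the visited corner, and let the path have $x^*+y^*+\delta$ edges. It needs at least $x^*$ horizontal edges before the corner and at least $y^*$ vertical edges after it. So the vertical edges before the corner and the horizontal edges after it number at most $\delta$ in total. In particular, $|x-x^*|+|y-y^*|\le\delta$, and
$$\xi=\lambda\delta-(\lambda-1)\big((x-x^*)+(y-y^*)\big)\ge\delta\ge0 .$$
If $\xi=0$, then $\delta=0$ and the path is a hook.

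In general, the path stays in the *cross* of points within distance $\delta$ of row $y^*$ or of column $x^*$. Since $|y-y^*|\le\delta<D$, rows $y$ and $y^*$ belong to one bundle, so the hook with entry $(0,y)$ also stays in the cross. The rest of the square consists of four rectangles. For both paths, exactly the rectangle containing the origin is below. Hence $|e|\le Q^9\cdot4\delta S\le\Lambda\xi$, by (1). ∎

**Reduction.** Fix a target $A\in\mathcal A$. Call a tour *good* if $z_t\in L_t$ for all $t$ and $\sum_tH_t(z_t)=A$. We draw a graph $\Gamma$ on a vertical cylinder, closed to a sphere by a bottom *cap* and a top *cap*. Going around the cylinder, there is one *stage* for each step $t\in[T]$.

- If step $t$ is a reset, the stage has one vertex for each block of $b$ consecutive lanes. This vertex is the entry and the exit of all lanes of the block.
- If step $t$ is a swap at $i$, of level $j(t)$, the stage has one box, of side $S_t$, for each block of $b^{i+2}$ consecutive lanes. Lane number $aD+o$ of the block owns the entry and the exit with coordinate $(2a+1)D+o$. Thus hooks perform the swap. The boxes use
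$$\tau_t=C^tM_{j(t)}/b,\qquad\text{where } C=2T+4 .$$

Rotate each box counterclockwise by $45^\circ$. Its origin is then lowest, its entries ascend on the left, and its exits ascend on the right. Stack the blocks of each stage from bottom to top.

For all $t$ and $z$, join the exit of lane $z$ in stage $t-1$ to the entry of lane $z$ in stage $t$ by an edge, the *connector* $(t,z)$. Its length is $\Lambda$, plus the fees at those of its ends that lie in boxes, plus $1$ if $z\notin L_t$. Its base length is $\Lambda$ plus the base parts of these fees. Each connector has length at most $2\Lambda$.

Connectors do not cross. The graph $\Gamma$ is connected, because writing zeros leads from any lane to lane $0$. Define
$$c_0=T\Lambda+\sum_{\text{swaps }t}2\lambda S_t,\qquad c=c_0+\sum_{\text{swaps }t}R_{j(t)},\qquad\rho=c/W .$$
By (1), $T\Lambda\le c<(T+1)\Lambda$, and so $1/\Lambda\le\rho=O(1/\Lambda)$.

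Let $F_t(z)$ be the mass of stage $t$ below the hook entered by lane $z$, including all lower boxes. For a reset, let $F_t(z)=0$. Put $\Phi_t=H_t-F_t$, and place mass $\Phi_t(z+1)-\Phi_t(z)$ in the *gap* between connectors $(t,z)$ and $(t,z+1)$.

Each gap has mass at least $M_0$. For a reset this is immediate from Lemma 4(3). For a swap of level $j$, there are two cases.

- If $D\nmid z+1$, the two hooks are neighbours in a bundle. Then $F_t$ grows by at most $2SQ^9\le\Lambda$, while $H_t$ grows by at least $b^3M_0/2$.
- If $D\mid z+1$, then $F_t$ grows by at most the mass of two boxes, that is, $6b^2M_j$, while $H_t$ grows by at least $b^3M_j/2$.

By telescoping and Lemma 4(2), the boxes and gaps have total mass $O(bM_m)=o(W)$. Give the bottom cap mass $W-A+\sum_t\Phi_t(0)$, and give the top cap the mass that makes the total $2W$. Both caps get at least $W/2$.

Call a simple cycle of $\Gamma$ *sparse* if its length is at most $\rho$ times the mass of its lighter side. We first show that a sparse cycle must separate the caps.

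**Lemma 6.** *If a simple cycle has both caps on one side and mass $\mu$ on the other, then its base length exceeds $2\rho\mu$.*

*Proof.* If the cycle uses a connector, its base length is at least $\Lambda$, while $\rho\mu=O(bM_m/\Lambda)=O(bQ^{m+2})=o(\Lambda)$.

Otherwise it lies in one box, say of level $j$. Let it have $\ell$ edges, so its base length is $\lambda\ell$. It encloses at most $\ell S$ cells, which contribute $O(\ell SQ^9/\Lambda)=O(\ell)$ to $\rho\mu$. If it encloses a heavy point, it encloses a $D\times D$ square, so $\ell\ge D$. The heavy points then contribute $O(b^2M_j/\Lambda)=O(b^2Q^{j+2})$, which is $o(\lambda D)$ by (1). In either case $\rho\mu=o(\lambda\ell)$. ∎

**Lemma 7.** *If there is a good tour, then $\Gamma$ has a simple cycle of length $c$ and base length $c_0$, with mass $W$ on each side. Conversely, if $\Gamma$ has a sparse cycle, then there is a good tour.*

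*Proof.* Given a good tour, join the connectors $(t,z_t)$ through hooks and reset vertices. This cycle has length $c$ and base length $c_0$. The mass on its bottom side is
$$W-A+\sum_t\Phi_t(0)+\sum_t\big(\Phi_t(z_t)-\Phi_t(0)+F_t(z_t)\big)=W-A+\sum_tH_t(z_t)=W .$$

Conversely, fix a sparse cycle. By Lemma 6 it separates the caps, so for every $t$ it uses some connector $(t,z_t)$. Its length is at most $c<(T+1)\Lambda$, so it uses no other connectors. It therefore passes each stage through a single reset vertex or along an entry-to-exit path in a single box.

For each swap $t$, let $\xi_t,\nu_t,\kappa_t,g_t,e_t$ be the numbers from Lemma 5. Let $f$ count the indices $t$ with $z_t\notin L_t$. The cycle has length $c+\sum\xi_t+f$, and its bottom side has mass $W+\Delta$, where
$$\Delta=\sum_tH_t(z_t)-A+\sum_{\text{swaps }t}\big((\kappa_t-1)\tau_t+g_tM_{j(t)}+e_t\big). \tag{2}$$
Sparsity means that
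$$\sum_{\text{swaps }t}\xi_t+f+\rho|\Delta|\le0 . \tag{3}$$

We claim that every $\kappa_t$ equals $1$. Suppose not, and let $j$ be the highest level of a swap with $\kappa_t\ne1$. By Lemma 5, swaps of higher levels have $\xi_t\ge0$, and the others have $\xi_t\ge-R_j$. Since $\sum\xi_t\le0$ by (3), every swap has $-R_j\le\xi_t\le TR_j$.

We now evaluate (2) modulo $M_j$.

- The number $\sum_tH_t(z_t)-A$ is tame, so it is within $O(M_j/b^2)$ of a multiple of $M_j$.
- Swaps of level at most $j$ have $|e_t|\le\Lambda R_j$. Higher swaps have $|e_t|\le\Lambda\xi_t\le T\Lambda R_j$. In both cases $|e_t|=O(M_j/Q)$.
- For swaps of level below $j$, the term $(\kappa_t-1)\tau_t+g_tM_{j(t)}$ has absolute value $O(b^2M_j/Q)=O(M_j/b^2)$. For swaps of level above $j$, it is a multiple of $M_j$.
- For swaps of level $j$, the bound $\xi_t\le TR_j$ gives $\nu_t\le2T+2$, and so $|\kappa_t-1|<C$. Hence $E=\sum_{t:\,j(t)=j}(\kappa_t-1)C^t$ is a nonzero integer with $|E|<C^T=O(1)$.

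Altogether,
$$\Delta\equiv E\,M_j/b+O(M_j/b^2)\pmod{M_j},$$
so $|\Delta|\ge M_j/(2b)$. Then
$$\rho|\Delta|\ge\frac{M_j}{2b\Lambda}=\frac{QR_j}{2b}>TR_j\ge-\sum\xi_t,$$
which contradicts (3). This proves the claim.

By Lemma 5, all $\xi_t$ are now nonnegative. So (3) forces $\xi_t=0$ for all swaps, $f=0$, and $\Delta=0$. Every path in a box is therefore a hook, which means that $(z_t)$ is a tour and that the last sum in (2) vanishes. We conclude that $\sum_tH_t(z_t)=A$, and the tour is good. ∎

**From cycles to cuts.** We recall why cycles suffice for both objectives [PP93, Pat13]. Let $X$ be a nonempty proper set of faces of $\Gamma$. Its boundary has even degrees, so it splits into edge-disjoint simple cycles $\gamma_1,\gamma_2,\dots$. Each face in $X$ is separated from each face outside $X$ by some $\gamma_i$. In particular, the lighter sides of these cycles together cover $X$ or its complement.

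Let $\mu$ be the mass of $X$, and let $\mu_i$ be the mass of the lighter side of $\gamma_i$. It follows that
$$\min(\mu,2W-\mu)\le\sum_i\mu_i,\qquad\mu(2W-\mu)\le\sum_i\mu_i(2W-\mu_i).$$
Thus, for either objective and any positive edge lengths, some $\gamma_i$ has a ratio at least as small as that of $X$.

**Removing the weights.** The mass of every face of $\Gamma$ is at least three times the total length of its boundary edges. Indeed, each side of each edge borders one of the following:

- a cell, which has mass $Q^9$ and borders at most four edges of length at most $2Q^8$;
- a gap, which has mass at least $M_0=Q^2\Lambda$ and borders two connectors;
- a cap, which has mass at least $\Lambda^2/2$ and borders $T$ connectors.

Build an unweighted graph $G$ from the dual of $\Gamma$, after deleting any loops. Replace each dual edge $\{\varphi,\psi\}$ of length $\ell$ by $\ell$ parallel *links*. A link consists of two new vertices $p,p'$ and the edges $\varphi p$, $\varphi p'$, $pp'$, and $p\psi$. We say that $\varphi$ *owns* $p$ and $p'$.

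Then attach leaves to each dual vertex until the number of vertices it owns, counting itself and its leaves, equals the mass of its face. The bound above makes this possible. The graph $G$ is simple and planar, has $n=2W$ vertices, and can be built in $O(W)$ time.

We claim that the Cheeger constant of $G$ is at most $\rho$ if and only if there is a good tour. Call a vertex set *aligned* if every vertex is on the same side as its owner. Aligned sets correspond to sets of faces, with size equal to mass and cost equal to boundary length. By Lemma 7, a good tour therefore gives a bisection with $c$ edges, whose quotient is $\rho$.

For the converse, consider
$$\Psi(Y)=\mathrm{cost}(Y)-\rho\min(|Y|,n-|Y|),$$
and suppose that $\Psi(Y)\le0$ for some nonempty proper set $Y$. A misplaced leaf cuts one edge. A link with a misplaced vertex cuts at least two edges, while an aligned link cuts at most one. Aligning a leaf or a link thus saves at least one edge and moves at most two vertices. Since $\rho<1/2$, this strictly decreases $\Psi$.

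Repeating this, we reach an aligned set with $\Psi\le0$. It is nonempty and proper, because either it is $Y$ itself or it has $\Psi<0$. Hence $\Gamma$ has a sparse cycle, and Lemma 7 gives a good tour. The same two arguments show that $G$ has a bisection with at most $c$ edges exactly when there is a good tour.

**Running time.** Suppose that the Cheeger constant of a planar graph can be computed in $O(n^{2-\varepsilon})$ time, where $0<\varepsilon\le1$. Given a $k$-CNF formula with $N$ variables, apply Lemma 3 with $q=m^2-k-2$, and then Lemma 4. For each of the $O(b)$ targets, build $G$ and compare its Cheeger constant with $\rho$. This decides satisfiability.

We have $n=2b^{(m+5)(2m+18)}$ and $b=\Theta(2^{N/(4q)})$. The total time is therefore $2^{\zeta N}\mathrm{poly}(N)$, where
$$\zeta=\frac{1+(2-\varepsilon)(m+5)(2m+18)}{4(m^2-k-2)} .$$
As $m\to\infty$, this tends to $1-\varepsilon/2$. For every $k$ we can thus choose a constant $m$ that gives time $O(2^{(1-\varepsilon/4)N})$, and SETH fails. Theorem 1 follows. ∎

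## 4 Hardness of Sparsest Cut

**Preliminaries.** The product objective penalizes a small imbalance much less than the quotient does. We compensate by magnifying the base lengths of $\Gamma$.

Note that every simple cycle separating the caps has base length at least $c_0$. If it uses more than $T$ connectors, its base length is at least $(T+1)\Lambda>c_0$. Otherwise it crosses one box in each swap stage $t$, and this contributes at least $2\lambda S_t$, as in the proof of Lemma 5.

**Reduction.** Give every edge of $\Gamma$ the cost
$$\text{length}+(W^2-1)\cdot\text{base length},$$
and let $c'=c+(W^2-1)c_0$. Then $W^2c_0\le c'\le W^2c$.

Take the dual of $\Gamma$ with these costs, deleting loops and merging parallel edges by adding their costs. To each dual vertex whose face has mass $\mu$, attach $\mu-1$ leaves by edges of cost $c'+1$. The resulting planar graph has $n=2W$ vertices and costs in $O(n^3)$.

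We claim that it has a cut of sparsity at most $c'/W^2$ if and only if there is a good tour. The "if" direction follows from Lemma 7, which gives a bisection of cost $c'$.

For the "only if" direction, such a cut has cost at most $c'$, so it cuts no leaf edge. It thus corresponds to a set of faces, and we may assume that it corresponds to a simple cycle of $\Gamma$.

Suppose that this cycle has both caps on one side and mass $\mu$ on the other. By Lemma 6, its cost exceeds
$$2W^2\rho\mu=2Wc\mu\ge\frac{c'}{W^2}\,\mu(2W-\mu),$$
a contradiction.

So the cycle separates the caps, and its cost is at least $W^2c_0=c'-(c-c_0)$. Let its sides have masses $W\pm\Delta$. If $\Delta\ne0$, the sparsity bound makes its cost at most $c'(1-1/W^2)\le c'-c_0$. This is impossible, because $c-c_0\le TQ^m<c_0$.

Hence $\Delta=0$, and the length of the cycle is at most $c'-(W^2-1)c_0=c=\rho W$. The cycle is sparse, and Lemma 7 gives a good tour. The number and size of the instances are as in Section 3, so the same running time calculation proves Theorem 2. ∎
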